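# The optimal rate of spline quantile regression by counting interpolated points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim (2007) proved that spline estimators in varying-coefficient quantile regression, and their derivatives, converge at the optimal nonparametric rates. We give a short, self-contained proof. A quantile regression fit with $d$ parameters passes through at most $d$ data points. We show that this fact and the symmetry of the sample bound the expected excess risk by $d/(a(n+1))$, where $a$ is a lower bound on the response density. The proof needs no empirical process theory and no bounds on random matrices. Its only tail bounds are those of Markov and Chebyshev.

## 1. The theorem

Fix $\tau\in(0,1)$ and let $\rho(u)=u(\tau-\mathbf 1\{u<0\})$. This function is convex and 1-Lipschitz. We observe $n$ independent copies $(T_i,X_i,Y_i)$ of $(T,X,Y)\in[0,1]\times\mathbb R^{p+1}\times\mathbb R$, where
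$$Y=X^{\mathsf T}\beta(T)+e,\qquad \beta=(\beta_0,\dots,\beta_p)^{\mathsf T}.$$
Write $Z=(T,X)$, and let $|\cdot|$ be the Euclidean norm. We assume the following, with positive constants $W,c_1,c_2,c_3,M,a,b,\delta$.

- **(A1)** $|\beta_j^{(m)}(s)-\beta_j^{(m)}(t)|\le W|s-t|^\gamma$ for all $j,s,t$, where $m\ge0$ is an integer, $0<\gamma\le1$, and $r=m+\gamma>1/2$.
- **(A2)** $T$ has a density on $[0,1]$ with values in $[c_1,c_2]$.
- **(A3)** $|X|\le M$, and the eigenvalues of $E(XX^{\mathsf T}\mid T)$ are at least $c_3$.
- **(A4)** $P(e\le0\mid Z)=\tau$. Given $Z$, the error $e$ has a density whose values on $[-\delta,\delta]$ lie in $[a,b]$.

Take $k_n\asymp n^{1/(2r+1)}$ nonrandom quasi-uniform knots. They partition $[0,1]$ into intervals, which we call *cells*. If $h$ is the largest cell length, then all cells have length comparable to $h$, and
$$h\asymp n^{-1/(2r+1)}.$$
Let $S$ be the space of splines of degree $m$ with these knots. Its elements are polynomials of degree at most $m$ on each cell, and are of class $C^{m-1}$ if $m\ge1$. Their derivatives are taken cell by cell. Let $\hat\beta$ be any measurable minimizer of
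$$\sum_{i=1}^n\rho\big(Y_i-X_i^{\mathsf T}\theta(T_i)\big)\qquad\text{over }\theta\in S^{p+1}.$$
We do not assume that the minimizer is unique.

**Theorem 1** (Kim [9, Theorem 1]). *Under (A1)–(A4), for $k=0,1,\dots,m$,*
$$\frac1n\sum_{i=1}^n\big|\hat\beta^{(k)}(T_i)-\beta^{(k)}(T_i)\big|^2=O_p\big(n^{-2(r-k)/(2r+1)}\big).$$

This contains Kim's statement, because Conditions 1–4 of [9] imply (A1)–(A4):

- Condition 1 is (A1).
- Condition 2 bounds the density of $T$ given $X$ above and below. Averaging over $X$ gives (A2).
- Condition 3 says that the first coordinate of $X$ is 1, and that the others are bounded and have, given $T$, mean zero and uniformly positive definite covariance. Then $E(XX^{\mathsf T}\mid T)$ is block diagonal, with blocks 1 and that covariance. This gives (A3).
- In the model of [9], $e$ is independent of $Z$ and has $\tau$-quantile 0. By Condition 4 it has a density that is continuous and positive at 0. This gives (A4).

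Kim's paper also studies a score test. That is a separate result, which we do not discuss.

## 2. Earlier proofs and what is new

**Earlier proofs.** Kim's proof follows He and Shi [7] and uses seven lemmas. It controls the eigenvalues of random B-spline Gram matrices. It then expands the loss uniformly over a ball of growing dimension, by partitioning the ball and applying Bernstein's inequality. The later general theories for series estimators [1] and penalized splines [8] also rest on uniform bounds for random processes.

The simplest earlier route I know is the general one for convex Lipschitz losses. See van de Geer [16], Bühlmann and van de Geer [3, Chapters 6 and 14], and the related results of Chinot, Lecué and Lerasle [4]. Convexity reduces the problem to the supremum of an empirical process over a ball. That supremum is bounded by three tools in turn:

1. the symmetrization inequality;
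2. the Ledoux–Talagrand contraction theorem [12];
3. a bound on the Rademacher average of the ball.

**What is new.** Proposition 2 below obtains the rate $d/n$ directly, with an explicit constant and no assumption on the design. No supremum of a random process has to be estimated, so all three tools disappear. The proof adds one observation and looks at one number, the fitted value at that observation. The key remark is:

> If adding an observation moves its fitted value from $u$ to $v$, then the new fit would have interpolated any response strictly between $u$ and $v$.

Interpolation has probability at most $d/(n+1)$, so $|u-v|$ must be small on average. I have not found this argument in the literature. Unlike the general route, it is specific to the kink of the quantile loss.

**Credit for the ingredients.** The interpolation property is due to Koenker and Bassett [10], as is the invariance of the fit when a response moves without crossing it. The number of interpolated points serves as a measure of degrees of freedom in [11, 13]. Gibbs, Cherian and Candès [6] use refitting with a trial response, and the bound $d/(n+1)$, to study coverage probabilities. Counting essential observations in a leave-one-out argument goes back to Vapnik and Chervonenkis (see [17]). The passage from stability to excess risk is standard [2, 15]. The spline facts in Section 4 are classical, and we prove them for completeness.

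## 3. The counting bound

In this section $(Z_i,Y_i)$, $1\le i\le n$, are independent copies of an arbitrary pair $(Z,Y)$ with $Y$ real. For a bounded measurable function $g$, put
$$L(g)=\sum_{i=1}^n\rho(Y_i-g(Z_i)),\qquad R(g)=E\big[\rho(Y-g(Z))-\rho(Y)\big].$$
The risk $R(g)$ is finite without any moment assumption, because $\rho$ is Lipschitz. A *step from $g$ towards $g'$* replaces $g$ by $(1-s)g+sg'$ for some $0<s\le1$.

**Proposition 2.** *Let $K$ be a nonempty compact convex subset of a $d$-dimensional space $V$ of bounded measurable functions. Suppose that $Y$ has a conditional density $f(\cdot\mid z)$ given $Z=z$, and that $f(g(z)\mid z)\ge a>0$ for all $g\in K$ and all $z$. Then every measurable minimizer $\tilde g$ of $L$ over $K$ satisfies*
$$E\,R(\tilde g)\le\min_{g\in K}R(g)+\frac{d}{a(n+1)}.$$

*Proof.* Draw one more observation $(Z_0,Y_0)$, independent of the sample and of $\tilde g$. Fix a Euclidean norm on $V$. For $y\in\mathbb R$, let $g_y$ be the unique element of least norm among the minimizers over $K$ of the convex function
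$$L_y(g)=L(g)+\rho(y-g(Z_0)).$$
Then $g^*=g_{Y_0}$ is a fit to all $n+1$ observations, and it is a symmetric function of them. Let
$$J=\{y\in\mathbb R:\ g_y(Z_0)=y\}$$
be the set of responses at $Z_0$ that would be interpolated. Let $\lambda(J)$ be its Lebesgue measure.

**Step 1: $J$ is small.** Given $Z_0,\dots,Z_n$, the responses have a joint density. On any $d+1$ indices, the vectors $(g(Z_i))_i$ with $g\in V$ form a proper subspace of $\mathbb R^{d+1}$. So, almost surely, $g^*$ interpolates at most $d$ of the $n+1$ observations. By symmetry,
$$P(Y_0\in J)=P\big(g^*(Z_0)=Y_0\big)\le\frac d{n+1}.$$
Given $Z_0$ and the original sample, the set $J$ is fixed and $Y_0$ has density $f(\cdot\mid Z_0)$. This density is at least $a$ on $J$, because each point of $J$ has the form $g(Z_0)$ with $g\in K$. Hence
$$E\,\lambda(J)\le\frac{d}{a(n+1)}.\tag{1}$$

**Step 2: the fitted value moves by at most $\lambda(J)$.** We show that every $y$ strictly between $\tilde g(Z_0)$ and $g^*(Z_0)$ belongs to $J$. This gives
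$$|\tilde g(Z_0)-g^*(Z_0)|\le\lambda(J).\tag{2}$$
Assume $\tilde g(Z_0)<y<g^*(Z_0)$. The other case follows by changing all signs and replacing $\tau$ by $1-\tau$.

For every real $w$,
$$g_w(Z_0)\le\max\{w,\tilde g(Z_0)\}.$$
Otherwise, a small step from $g_w$ towards $\tilde g$ would lower $\rho(w-g(Z_0))$ without increasing $L$, and so would lower $L_w$. Taking $w=y$ gives $g_y(Z_0)\le y$. Taking $w=Y_0$ gives $Y_0\ge g^*(Z_0)>y$.

Suppose that $g_y(Z_0)<y$, so that $g_y\ne g^*$. Consider a step from $g_y$ towards $g^*$. If $g_y$ does not minimize $L_{Y_0}$ over $K$, the step lowers $L_{Y_0}$. If it does, the step keeps $L_{Y_0}$ fixed and lowers the norm. But for all $g$ near $g_y$ we have $g(Z_0)<y<Y_0$, and hence
$$L_{Y_0}(g)-L_y(g)=\tau(Y_0-y),$$
which does not depend on $g$. So a small step either lowers $L_y$, or keeps it fixed and lowers the norm. Both contradict the definition of $g_y$. Therefore $g_y(Z_0)=y$, which proves (2).

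**Step 3: conclusion.** Let $\ell_i(g)=\rho(Y_i-g(Z_i))-\rho(Y_i)$, which is uniformly bounded on $K$. For any fixed $g\in K$, symmetry and the optimality of $g^*$ give
$$E\,\ell_0(g^*)=E\,\frac1{n+1}\sum_{i=0}^n\ell_i(g^*)\le E\,\frac1{n+1}\sum_{i=0}^n\ell_i(g)=R(g).$$
Since $\tilde g$ is independent of $(Z_0,Y_0)$ and $\rho$ is 1-Lipschitz, (2) and (1) yield
$$E\,R(\tilde g)=E\,\ell_0(\tilde g)\le E\,\ell_0(g^*)+E\,\lambda(J)\le R(g)+\frac d{a(n+1)}.\qquad\blacksquare$$

*Measurability.* The function $g_y$ is the limit, as $\eta\downarrow0$, of the unique minimizer of $L_y(g)+\eta\|g\|^2$ over $K$. That minimizer depends continuously on $y$, the responses, and the values of a basis of $V$ at the $Z_i$. So $g_y$ is jointly measurable in $y$ and the data. The same argument applies to the minimizer nearest to a given point, which we use in Section 5.

## 4. Two deterministic facts about splines

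From now on, $C$ denotes constants that do not depend on $n$.

**Lemma 3.** *Assume (A1).*

*(a) Some $\theta^\circ\in S^{p+1}$ satisfies $\sup|\theta^\circ-\beta|\le Ch^r$.*

*(b) For every $\theta\in S^{p+1}$, every cell $I$ and $0\le k\le m$,*
$$\sup_I|\theta^{(k)}-\beta^{(k)}|^2\le Ch^{-2k}\Big(h^{-1}\int_I|\theta-\beta|^2+h^{2r}\Big).$$

*Proof.* (a) We follow de Boor [5, Chapter XII] and treat each coordinate $\beta_j$ by induction on $m$. For $m=0$, replace $\beta_j$ on each cell by one of its values there.

For $m\ge1$, the induction hypothesis gives a spline of degree $m-1$ within $Ch^{r-1}$ of $\beta_j'$. Let $s\in S$ be an antiderivative of that spline. Then $u=\beta_j-s$ is Lipschitz with constant $Ch^{r-1}$. The B-splines $B_l\in S$ are nonnegative, sum to one, and are supported on intervals of length at most $(m+1)h$. Choose $\xi_l\in[0,1]$ in the support of $B_l$. Then
$$\Big|u(t)-\sum_lu(\xi_l)B_l(t)\Big|\le\sum_l|u(t)-u(\xi_l)|B_l(t)\le Ch^r.$$
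Take $\theta_j^\circ=s+\sum_lu(\xi_l)B_l$.

(b) On the finite-dimensional space of polynomials of degree at most $m$, every seminorm is bounded by a multiple of the $L^2[0,1]$ norm. Rescaling to $I$ gives, for each such polynomial $\pi$,
$$\sup_I|\pi^{(k)}|^2\le Ch^{-2k-1}\int_I|\pi|^2.$$
Let $Q$ be the Taylor polynomial of $\beta$ of degree $m$ at a point of $I$. By (A1), $\sup_I|\beta^{(k)}-Q^{(k)}|\le Ch^{r-k}$ for $0\le k\le m$. Apply the display to the coordinates of $\theta-Q$, and use the triangle inequality on each side to replace $Q$ by $\beta$. $\blacksquare$

## 5. Proof of Theorem 1

Identify a bounded function $\theta:[0,1]\to\mathbb R^{p+1}$ with the function $(t,x)\mapsto x^{\mathsf T}\theta(t)$ on $[0,1]\times\{|x|\le M\}$. Then $\hat\beta$ minimizes $L$ over $V=S^{p+1}$, a space of dimension $d\le C/h$. Let
$$K=\{\theta\in V:\ \sup|\theta-\beta|\le\delta/M\}.$$
This set is compact and convex, and it contains $\theta^\circ$ for large $n$. By (A4), it satisfies the density condition of Proposition 2. Among the minimizers of $L$ over $K$, let $\tilde\beta$ be the one nearest to $\hat\beta$ in $L^2[0,1]$.

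**Step 1: the rate for $\tilde\beta$.** We have
$$\rho(e-u)-\rho(e)=\int_0^u(\mathbf 1\{e\le s\}-\tau)\,ds.$$
By (A4), for $|u|\le\delta$ the conditional mean of this quantity given $Z$ lies between $au^2/2$ and $bu^2/2$. Put $u=X^{\mathsf T}(\theta-\beta)(T)$ and take expectations. By (A2) and (A3),
$$\frac{ac_1c_3}{2}\int_0^1|\theta-\beta|^2\le R(\theta)-R(\beta)\le\frac{bc_2M^2}{2}\int_0^1|\theta-\beta|^2\qquad(\theta\in K).$$
Proposition 2 gives $E\,R(\tilde\beta)\le R(\theta^\circ)+C/(nh)$. With Lemma 3(a), it follows that
$$E\int_0^1|\tilde\beta-\beta|^2\le C\Big(h^{2r}+\frac1{nh}\Big)\le Ch^{2r}.\tag{3}$$

**Step 2: $\hat\beta=\tilde\beta$ with probability tending to one.** By (3) and Lemma 3(b) with $k=0$,
$$E\sup|\tilde\beta-\beta|^2\le Ch^{2r-1},$$
which tends to zero because $r>1/2$. By Markov's inequality, $\tilde\beta$ is an interior point of $K$ with probability tending to one. On that event $\tilde\beta=\hat\beta$. Otherwise a small step from $\tilde\beta$ towards $\hat\beta$ would stay in $K$, would not increase $L$, and would end nearer to $\hat\beta$. So (3) gives
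$$\int_0^1|\hat\beta-\beta|^2=O_p(h^{2r}).\tag{4}$$

**Step 3: design points and derivatives.** Let $N_I$ be the number of $T_i$ in the cell $I$. It is binomial, with $\operatorname{Var}N_I\le EN_I\le c_2nh$. By Chebyshev's inequality,
$$P\Big(\max_IN_I>(c_2+1)nh\Big)\le\sum_I\frac{EN_I}{(nh)^2}=\frac1{nh^2}\le Ch^{2r-1}\to0.$$
Outside this event, we sum Lemma 3(b) over the at most $C/h$ cells and obtain
$$\frac1n\sum_{i=1}^n\big|\hat\beta^{(k)}(T_i)-\beta^{(k)}(T_i)\big|^2\le Ch\sum_I\sup_I\big|\hat\beta^{(k)}-\beta^{(k)}\big|^2\le Ch^{-2k}\Big(\int_0^1|\hat\beta-\beta|^2+h^{2r}\Big).$$
By (4), the right side is $O_p(h^{2(r-k)})=O_p(n^{-2(r-k)/(2r+1)})$. $\blacksquare$
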